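\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,mathrsfs}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\load}{\operatorname{load}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\tls}{t_{\mathrm{LS}}}
\newcommand{\tmls}{t_{\mathrm{MLS}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\Dir}{\mathscr E}
\newcommand{\Ed}{\mathsf E}
\newcommand{\diff}{\,\mathrm d}

\begin{document}

\title{Multicommodity flows from logarithmic Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

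\begin{abstract}
Let $P$ be a finite reversible Markov chain with stationary measure $\pi$ and
log-Sobolev time $\tls$. We prove that the demand $\pi\otimes\pi$ can be routed
along the edges of $P$ with congestion and path lengths both $O(\tls)$. This
removes the factor $\log\log(1/\min\pi)$ from the bound given by the theorems of
Sinclair (1992) and of Diaconis and Saloff-Coste (1996), and it is optimal on the
hypercube. The factor cannot be removed under the modified logarithmic Sobolev
inequality. The main step is an $L_1$ Poincar\'e inequality, with constant
$\sqrt2\,\tls$, for maps into arbitrary metric spaces. As applications, we obtain
an $L\log L$ inequality for functions with values in any Banach space, and we show
that every lazy reversible chain has a lift that mixes in time $O(\tls)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be an irreducible transition matrix on a finite set $\Omega$ with at least
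two points, reversible with respect to a probability measure $\pi$, and put
$\pi_*=\min_x\pi(x)$. Denote by $\Ed$ the set of pairs $e=\{x,y\}$ with $x\neq y$
and $P(x,y)>0$, and give the edge $e$ the capacity $Q(e)=\pi(x)P(x,y)$. In sums
over $\Ed$, the endpoints of $e$ are always called $x$ and $y$. Writing $\E$ for
the expectation under $\pi$, set
\[
\Dir(f,g)=\sum_{e\in\Ed}Q(e)\big(f(x)-f(y)\big)\big(g(x)-g(y)\big),
\qquad \Ent(h)=\E[h\log h]-\E h\log\E h .
\]
The \emph{log-Sobolev time} $\tls$ is the least constant for which
\begin{equation}\label{eq:lsi}
\forall\ f:\Omega\to\R,\qquad \Ent(f^2)\leq \tls\,\Dir(f,f).
\end{equation}

A \emph{routing} assigns to each ordered pair $(a,b)\in\Omega^2$ a random path
from $a$ to $b$ in the graph $(\Omega,\Ed)$. If $N_e(a,b)$ is the expected number
of times that this path crosses $e$, the \emph{congestion} of the routing is
\[
\max_{e\in\Ed}\frac{\load(e)}{Q(e)},\qquad\text{where}\qquad
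\load(e)=\sum_{a,b\in\Omega}\pi(a)\pi(b)N_e(a,b).
\]
Its \emph{dilation} is the largest number of edges of a path that it uses. We
write $\rho$ for the least possible congestion.

Routings are a basic tool for proving that a chain mixes quickly, and two
classical theorems say that good routings exist. Leighton and Rao \cite{LR99}
proved that $\rho\lesssim\Phi^{-1}\log|\Omega|$, where $\Phi$ is the conductance.
Sinclair \cite{Sin92} proved that $\rho\lesssim\tmix$, where $\tmix$ is the total
variation mixing time. Together with the mixing estimate of Diaconis and
Saloff-Coste \cite{DSC96}, the latter gives
\begin{equation}\label{eq:old}
\rho\lesssim \tls\log\log(3/\pi_*).
\end{equation}
The iterated logarithm is needed in the mixing estimate, as the hypercube shows.
The purpose of this article is to decide whether it is needed in \eqref{eq:old}.
It is not.

\begin{theorem}\label{thm:main}
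Every finite irreducible reversible chain satisfies $\rho\leq2\sqrt2\,\tls$.
Moreover, it has a routing with dilation at most $34\,\tls$ and congestion at most
$C\tls$, where $C$ is a universal constant.
\end{theorem}

For the chain that resamples a random coordinate of $\{-1,1\}^n$ one has
$\tls=2n$, while every routing has congestion at least $2n$ and dilation at least
$n$. Both bounds are therefore of the right order. For a less explicit example,
take the Glauber dynamics of the hard-core model on an $n$-vertex graph of bounded
degree, at a fixed fugacity below the uniqueness threshold. Here $\tls=O(n)$ by
\cite{CLV21}, so Theorem \ref{thm:main} gives $\rho=O(n)$, whereas the mixing time
is of order $n\log n$ \cite{HS07,CLV21}.

Theorem \ref{thm:main} rests on a Poincar\'e inequality in which the target space
is arbitrary.

\begin{theorem}\label{thm:metric}
For every metric space $(\mathcal M,d)$ and every $f:\Omega\to\mathcal M$,
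\begin{equation}\label{eq:metric}
\min_{z\in\Omega}\sum_{a\in\Omega}\pi(a)\,d\big(f(a),f(z)\big)\leq
\sqrt2\,\tls\sum_{e\in\Ed}Q(e)\,d\big(f(x),f(y)\big).
\end{equation}
\end{theorem}

The identity map of the hypercube shows that $\sqrt2$ cannot be replaced by a
number smaller than $1$.

\subsection{Vector-valued logarithmic Sobolev inequalities}
Cordero-Erausquin and Eskenazis \cite{CE24} showed that a scalar inequality of
logarithmic Sobolev type passes to a Banach space once a Poincar\'e inequality is
known for functions with values in that space. For the exponent $1$, Theorem
\ref{thm:metric} provides this Poincar\'e inequality in every space. Let
$\|\cdot\|_{L\log L(X)}$ be the Orlicz norm on $X$-valued functions associated with
$\psi(s)=s\log(e+s)$ and $\pi$.

\begin{corollary}\label{cor:banach}
For every Banach space $X$ and every $f:\Omega\to X$,
\[
\|f-\E f\|_{L\log L(X)}\leq15\,\tls\sum_{e\in\Ed}Q(e)\,\|f(x)-f(y)\|_X .
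\]
\end{corollary}

\subsection{Lifted Markov chains}
Following Chen, Lov\'asz and Pak \cite{CLP99}, a \emph{lift} of $P$ is a finite
irreducible chain $\widehat P$ on a set $\widehat\Omega$, with stationary measure
$\widehat\pi$, together with a map $\varphi:\widehat\Omega\to\Omega$ such that
\begin{equation}\label{eq:lift}
\forall\ x,y\in\Omega,\qquad
\sum_{\varphi(a)=x,\ \varphi(b)=y}\widehat\pi(a)\widehat P(a,b)=\pi(x)P(x,y).
\end{equation}
A lift need not be reversible. Its mixing time is the first time at which its law
is within $1/4$ of $\widehat\pi$ in total variation from every starting state.

\begin{corollary}\label{cor:lift}
If $P(x,x)\geq1/2$ for all $x$, then $P$ has a lift with mixing time $O(\tls)$.
\end{corollary}

This is an existence statement, and we make no claim that the lift can be
simulated efficiently.

\subsection{The modified inequality}
Let $\tmls$ be the least constant such that $\Ent(f)\leq\tmls\,\Dir(f,\log f)$ for
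all positive $f$. One has $\tmls\leq\tls/4$, and \eqref{eq:old} remains true with
$\tmls$ in place of $\tls$ (see \cite{BT06} and Section \ref{sec:upper}). In this
form, the iterated logarithm is necessary.

\begin{theorem}\label{thm:mlsi}
For every $k\geq10$ there is a reversible chain on a set $\Omega$ of size
$2^{\binom{2k}{k}}$, with uniform stationary measure and $\tmls\leq2$, such that
$\rho\geq k-2$ and every lift has mixing time at least $k-2$. In particular,
$\rho\gtrsim\tmls\log\log|\Omega|$.
\end{theorem}

\section{Preliminary discussion}

\subsection{Earlier approaches}
The question answered by Theorems \ref{thm:main} and \ref{thm:mlsi} arises from
comparing the classical estimates above. We do not know of a place where it is
posed in print.

Linear programming duality turns the existence of routings into an inequality for
all path metrics on $\Omega$; see \cite{LR99,LLR95}. Leighton and Rao prove such
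an inequality by growing balls. Sinclair's argument works directly with paths,
and builds them from trajectories of the chain run until it has mixed. It
therefore cannot give a bound below the mixing time.

The result closest to ours is the diameter estimate
$\operatorname{diam}(\Omega,\Ed)\leq\sqrt2\,\tls$ of Salez and Youssef
\cite[Lemma~1]{SY25}, which follows from the Herbst argument. It concerns the
graph distance, for which every edge has the same length. Routings require
arbitrary edge lengths, with control only on their average, and then the distance
functions have no useful Lipschitz bound.

\subsection{About the proof}
Applying \eqref{eq:lsi} to an indicator function gives
\begin{equation}\label{eq:iso}
\pi(A)\log\frac1{\pi(A)}\leq\tls\,Q(\partial A),
\end{equation}
where $Q(\partial A)$ is the capacity of the edges leaving $A$. Growing balls by
means of \eqref{eq:iso} leads to the integral
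$\int_{\pi_*}^{1/2}\diff s/(s\log(1/s))$, which is again an iterated logarithm.
The same integral appears in Seymour's work on directed cycles \cite{Sey95}. The
loss occurs because each edge is charged in full at every scale.

We replace the balls at scale $s$ by the Gibbs kernels that are optimal in
Shannon's rate--distortion problem with slope parameter $s$. The left-hand side of
\eqref{eq:metric} equals the integral over $s$ of their mutual information. Since
\eqref{eq:lsi} is quadratic, an edge of length $\ell$ is charged only
$\min\{2,\ell^2/4s^2\}$ at scale $s$, and this integrates to $\sqrt2\,\ell$. The
facts from rate--distortion theory that we use are classical \cite{Ber71,Bla72},
and we include their short proofs. Integrals of rate--distortion functions have
also been used by Liu \cite{Liu25} as a substitute for chaining.

From now on we abbreviate $t=\tls$. We record three elementary facts. First,
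\begin{equation}\label{eq:cap}
\sum_{e\in\Ed}Q(e)\leq\frac12\qquad\text{and}\qquad
\sum_{e\cap A\neq\varnothing}Q(e)\leq\pi(A)\quad\text{for } A\subseteq\Omega .
\end{equation}
Second, \eqref{eq:iso} applied to a singleton gives
\begin{equation}\label{eq:pistar}
\log2\leq\log(1/\pi_*)\leq t .
\end{equation}
Third, if $g$ vanishes outside a set of measure at most $b$, then Jensen's
inequality gives $\Ent(g^2)\geq\log(1/b)\,\E g^2$. Hence
\begin{equation}\label{eq:fk}
\log(1/b)\,\E g^2\leq t\,\Dir(g,g).
\end{equation}

\section{Proof of Theorem \ref{thm:metric}}

Fix the pseudometric $\delta(a,b)=d(f(a),f(b))$ on $\Omega$, and let $m$ be the
left-hand side of \eqref{eq:metric}. For a stochastic matrix $K$ on
$\Omega\times\Omega$ with rows $K_a$, define
\[
D(K)=\sum_{a,z}\pi(a)K(a,z)\delta(a,z),\qquad
I(K)=\sum_a\pi(a)\KL(K_a\,\|\,\pi K)=\sum_z\Ent\big(K(\cdot,z)\big),
\]
where $\KL$ is the relative entropy. Both functions are continuous in $K$. We have
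$0\leq I(K)\leq\log|\Omega|$, and $I(K)=0$ exactly when all rows of $K$ are equal.
For $s\geq0$ put
\[
G(s)=\min_K\big\{D(K)+sI(K)\big\},
\]
and choose a minimizer $K^s$.

\begin{lemma}\label{lem:rd}
For $s>0$ and $\nu=\pi K^s$, we have
\begin{equation}\label{eq:gibbs}
K^s(a,z)=\frac{\nu(z)e^{-\delta(a,z)/s}}{Z(a)},\qquad
Z(a)=\sum_z\nu(z)e^{-\delta(a,z)/s}.
\end{equation}
Moreover,
\begin{equation}\label{eq:area}
m=\int_0^\infty I(K^s)\diff s .
\end{equation}
\end{lemma}

\begin{proof}
Let $K'$ be the matrix on the right of \eqref{eq:gibbs}. For a stochastic matrix
$L$ whose rows are supported in the support of $\nu$, set
\[
J(L)=D(L)+s\sum_a\pi(a)\KL(L_a\|\nu)
=s\sum_a\pi(a)\big(\KL(L_a\|K'_a)-\log Z(a)\big).
\]
The second expression shows that $K'$ is the unique minimizer of $J$. The first
can be rewritten as $J(L)=D(L)+sI(L)+s\KL(\pi L\|\nu)$. Thus
$J(K^s)=G(s)\leq J(K')$, and so $K^s=K'$.

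The function $G$ is a minimum of affine functions with slopes in
$[0,\log|\Omega|]$, so it is concave and Lipschitz. The inequality
$G(s')\leq G(s)+(s'-s)I(K^s)$ shows that $G'(s)=I(K^s)$ wherever $G$ is
differentiable. The identity matrix gives $G(0)=0$.

The minimum of $D$ over matrices with equal rows is $m$. Hence $G(s)\leq m$ and
$I(K^s)\leq m/s$. Every limit point of $K^s$ as $s\to\infty$ therefore has equal
rows, which gives $\liminf_{s\to\infty}D(K^s)\geq m$. It follows that $G(s)\to m$,
and integrating $G'$ proves \eqref{eq:area}.
\end{proof}

The next lemma is a form of the Kantorovich inequality.

\begin{lemma}\label{lem:hel}
Let $p,q$ be probability vectors with the same support. Suppose that on this
support $q/p$ takes its values in $[c,ce^{2u}]$ for some $c>0$ and $u\geq0$. Then
\[
\sum_z\big(\sqrt{p(z)}-\sqrt{q(z)}\big)^2\leq\min\{2,u^2/4\}.
\]
\end{lemma}

\begin{proof}
Write $r=q/p$, $A=\sqrt c$ and $B=e^u\sqrt c$. From
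$(\sqrt r-A)(B-\sqrt r)\geq0$ we get $\sqrt r\geq(r+AB)/(A+B)$. Averaging against
$p$ gives
\[
\sum_z\sqrt{p(z)q(z)}\geq\frac{1+AB}{A+B}\geq\frac{2\sqrt{AB}}{A+B}
=\sech(u/2)\geq e^{-u^2/8}.
\]
The sum in the statement is thus at most $2(1-e^{-u^2/8})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:metric}]
Fix $s>0$ and an edge $\{x,y\}$. By \eqref{eq:gibbs}, on the support of $\nu$,
\[
\frac{K^s(x,z)}{K^s(y,z)}=\frac{Z(y)}{Z(x)}
\exp\Big(\frac{\delta(y,z)-\delta(x,z)}{s}\Big).
\]
By the triangle inequality, Lemma \ref{lem:hel} applies with $u=\delta(x,y)/s$.
Now apply \eqref{eq:lsi} to each function $\sqrt{K^s(\cdot,z)}$ and sum over $z$:
\[
I(K^s)\leq t\sum_{e\in\Ed}Q(e)\sum_z\Big(\sqrt{K^s(x,z)}-\sqrt{K^s(y,z)}\Big)^2
\leq t\sum_{e\in\Ed}Q(e)\min\Big\{2,\frac{\delta(x,y)^2}{4s^2}\Big\}.
\]
Since $\int_0^\infty\min\{2,\ell^2/4s^2\}\diff s=\sqrt2\,\ell$ for every
$\ell\geq0$, the identity \eqref{eq:area} completes the proof.
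\end{proof}

\section{Proof of Theorem \ref{thm:main}}

For $\ell:\Ed\to[0,\infty)$ and a path $\gamma$, let $\ell(\gamma)$ be the sum of
$\ell$ over the edges of $\gamma$, counted with multiplicity. Call $\ell$
\emph{normalized} if $\sum_eQ(e)\ell(e)=1$. The congestion of a routing is the
maximum of $\sum_e\ell(e)\load(e)$ over normalized $\ell$. Suppose that for each
pair $(a,b)$ we prescribe a finite nonempty set $\mathscr P_{ab}$ of allowed paths.
By the minimax theorem, the least congestion of a routing that uses only allowed
paths equals
\begin{equation}\label{eq:dual}
\max_{\ell\text{ normalized}}\ \sum_{a,b}\pi(a)\pi(b)
\min_{\gamma\in\mathscr P_{ab}}\ell(\gamma).
\end{equation}

If all simple paths are allowed, the inner minimum is a pseudometric $\delta$ with
$\delta(x,y)\leq\ell(e)$ on each edge. Theorem \ref{thm:metric} and the triangle
inequality bound \eqref{eq:dual} by $2\sqrt2\,t$. This proves the first assertion
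of Theorem \ref{thm:main}.

For the second assertion we need a tail estimate for functions that are Lipschitz
up to an error along each edge.

\begin{lemma}\label{lem:tail}
Let $u:\Omega\to\R$ and $v:\Ed\to[0,\infty)$ satisfy $|u(x)-u(y)|\leq1+v(e)$ on
every edge, and suppose that $\pi\{u>u_0\}\leq1/2$. For an integer $h\geq1$, put
\[
\mu=\pi\{u>u_0+11t\},\qquad
\eta=\sum_{e\in\Ed}Q(e)\min\Big\{1,\frac{h^2v(e)^2}{t^2}\Big\}.
\]
Then either $\mu\leq2^{-h}$ or $\mu\log_2(1/\mu)\leq24\,t\eta$.
\end{lemma}

\begin{proof}
Assume that $\mu>2^{-h}$, and let $J$ be the integer with
$2^{-J-1}<\mu\leq2^{-J}$. Then $1\leq J\leq h$. Since $\mu\geq\pi_*$, we also have
$J\leq t/\log2$ by \eqref{eq:pistar}. We claim that
\begin{equation}\label{eq:claim}
12\,t\eta>J2^{-J}.
\end{equation}
This implies the lemma, because $2^{-J}\geq\mu$ and
$J\geq(J+1)/2\geq\frac12\log_2(1/\mu)$.

Suppose that \eqref{eq:claim} fails. The sequence $i2^{-i}$ is nonincreasing for
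$i\geq1$, so
\begin{equation}\label{eq:small}
12\,t\eta\leq(j+1)2^{-j-1}\qquad\text{for }0\leq j<J .
\end{equation}
Define
\[
\Delta_j=\frac th+4\sqrt{\frac t{j+1}},\qquad u_{j+1}=u_j+\Delta_j,\qquad
A_j=\{u>u_j\}.
\]
We show by induction that $\pi(A_j)\leq2^{-j-1}$ for $0\leq j\leq J$. The case
$j=0$ is the hypothesis.

Given the bound for some $j<J$, consider $g=\min\{1,(u-u_j)_+/\Delta_j\}$. This
function vanishes outside $A_j$ and equals $1$ on $A_{j+1}$. On every edge,
\[
\big(g(x)-g(y)\big)^2\leq\frac2{\Delta_j^2}
+2\min\Big\{1,\frac{v(e)^2}{\Delta_j^2}\Big\},
\]
and only edges that meet $A_j$ contribute to $\Dir(g,g)$. Using \eqref{eq:cap},
the definition of $\Delta_j$ and \eqref{eq:small}, we obtain
\[
t\,\Dir(g,g)\leq\frac{2t\,\pi(A_j)}{\Delta_j^2}+2t\eta
\leq\Big(\frac18+\frac16\Big)(j+1)2^{-j-1}.
\]
By \eqref{eq:fk}, the left-hand side is at least $(j+1)(\log2)\,\pi(A_{j+1})$.
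Since $7/(24\log2)<1/2$, this completes the induction.

Finally,
\[
u_J-u_0\leq\frac{Jt}{h}+8\sqrt{tJ}\leq t+\frac{8t}{\sqrt{\log2}}\leq11t .
\]
Hence $\mu\leq\pi(A_J)\leq2^{-J-1}$, which contradicts the choice of $J$.
\end{proof}

\begin{proposition}\label{prop:hops}
For every normalized $\ell$ there are a point $z\in\Omega$ and paths $\gamma_a$
from $z$ to each $a\in\Omega$, each with at most $17t$ edges, such that
$\sum_a\pi(a)\ell(\gamma_a)\leq17\cdot2^{21}\,t$.
\end{proposition}

\begin{proof}
For $k\geq0$, let $\delta_k$ be the path metric with edge lengths $1+2^{-k}\ell$.
Theorem \ref{thm:metric} and \eqref{eq:cap} provide a point $z$ with
\[
\E\,\delta_0(z,\cdot)\leq\sqrt2\,t\big(\tfrac12+1\big)\leq3t .
\]
As $\delta_k\leq\delta_0$, Markov's inequality gives
$\pi\{\delta_k(z,\cdot)>6t\}\leq1/2$ for all $k$. For $k\geq20$, put
\[
\mu_k=\pi\{\delta_k(z,\cdot)>17t\},\qquad s_k=\frac{2^kt}{2k},\qquad
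\eta_k=\sum_{e\in\Ed}Q(e)\min\Big\{1,\frac{\ell(e)^2}{s_k^2}\Big\}.
\]
Apply Lemma \ref{lem:tail} with $u=\delta_k(z,\cdot)$, $v=2^{-k}\ell$, $u_0=6t$
and $h=2k$. It shows that either $\mu_k\leq4^{-k}$ or
$\mu_k\log_2(1/\mu_k)\leq24\,t\eta_k$.

Suppose that $\mu_k>4^{-k}$, so that the second alternative holds. We have
$\eta_k\leq1/s_k$, because $\min\{1,r^2\}\leq r$ for $r\geq0$. Since
$\mu_k\leq1/2$ and $k\geq20$, it follows that
\[
\mu_k\leq24\,t\eta_k\leq48k\,2^{-k}\leq2^{-k/2}.
\]
Thus $\log_2(1/\mu_k)\geq k/2$, and so
$\mu_k\leq48\,t\eta_k/k=96\cdot2^{-k}s_k\eta_k$. In both cases,
\[
2^k\mu_k\leq2^{-k}+96\sum_{e\in\Ed}Q(e)\min\Big\{s_k,\frac{\ell(e)^2}{s_k}\Big\}.
\]
Since $s_{k+1}/s_k\geq3/2$, splitting the sum according to whether $s_k\leq r$
gives $\sum_{k\geq20}\min\{s_k,r^2/s_k\}\leq6r$ for every $r\geq0$. As $\ell$ is
normalized, we conclude that
\begin{equation}\label{eq:sum}
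\sum_{k\geq20}2^k\mu_k\leq577 .
\end{equation}

In particular $\mu_k=0$ for large $k$. For $a\in\Omega$, let $k(a)$ be the least
$k\geq20$ with $\delta_k(z,a)\leq17t$, and let $\gamma_a$ be a shortest path from
$z$ to $a$ for the metric $\delta_{k(a)}$. This path has at most $17t$ edges, and
$\ell(\gamma_a)\leq17t\,2^{k(a)}$. For $k\geq20$, the set of points with
$k(a)=k+1$ has measure at most $\mu_k$. Hence \eqref{eq:sum} gives
\[
\sum_a\pi(a)2^{k(a)}\leq2^{20}+2\cdot577\leq2^{21}. \qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Given a normalized $\ell$, join $a$ to $b$ by following $\gamma_a$ backwards and
then $\gamma_b$. This path has at most $34t$ edges. Taking $\mathscr P_{ab}$ to be
the set of all paths from $a$ to $b$ with at most $34t$ edges, Proposition
\ref{prop:hops} bounds \eqref{eq:dual} by $34\cdot2^{21}\,t$.
\end{proof}

\section{Vector-valued inequalities and lifts}

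\subsection{Proof of Corollary \ref{cor:banach}}
We use the method of \cite{CE24}, which applies a scalar inequality to the part of
the norm that exceeds its median. Put
\[
V=\sum_{e\in\Ed}Q(e)\|f(x)-f(y)\|_X,\qquad h=\|f-\E f\|_X ,
\]
and let $M$ be a median of $h$. By Jensen's inequality and Theorem
\ref{thm:metric},
\[
M\leq2\,\E h\leq2\sum_{a,b}\pi(a)\pi(b)\|f(a)-f(b)\|_X\leq4\sqrt2\,tV .
\]
If $0<\pi(A)\leq1/2$, then the definition of the Orlicz norm and \eqref{eq:iso}
give
\[
\|\mathbf 1_A\|_{L\log L}\leq\pi(A)\log\Big(e+\frac1{\pi(A)}\Big)
\leq3\pi(A)\log\frac1{\pi(A)}\leq3t\,Q(\partial A).
\]
The function $g=(h-M)_+$ equals $\int_0^\infty\mathbf 1_{\{g>s\}}\diff s$, and
each of these level sets has measure at most $1/2$. Therefore
\[
\|g\|_{L\log L}\leq3t\int_0^\infty Q(\partial\{g>s\})\diff s
=3t\sum_{e\in\Ed}Q(e)|g(x)-g(y)|\leq3tV .
\]
Since $h\leq g+M$ and $\|1\|_{L\log L}\leq2$, we get
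$\|h\|_{L\log L}\leq(3+8\sqrt2)\,tV\leq15\,tV$. \qed

\subsection{Proof of Corollary \ref{cor:lift}}
The construction is due to Chen, Lov\'asz and Pak \cite{CLP99}. We give the
details needed for a bound in total variation.

By Theorem \ref{thm:main} and \eqref{eq:pistar}, there are an integer $L\geq2$
with $L=O(t)$ and a routing with congestion and dilation at most $L$. Extend each
of its paths to a sequence $\gamma=(\gamma_0,\dots,\gamma_L)$ by repeating the
last vertex. Let $w(\gamma)$ be the probability that the routing assigns to this
path, multiplied by $\pi(\gamma_0)\pi(\gamma_L)$. For $x,y\in\Omega$, write
$Q(x,y)=\pi(x)P(x,y)$ and
\[
F(x,y)=\sum_\gamma w(\gamma)\,
\#\big\{0\leq i<L:\ (\gamma_i,\gamma_{i+1})=(x,y)\big\}.
\]
For $x\neq y$ we have $F(x,y)\leq LQ(x,y)$. Also
$F(x,x)\leq L\pi(x)\leq2LQ(x,x)$, by laziness.

Let $\widehat\Omega$ consist of $\Omega$ and the pairs $(\gamma,i)$ with
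$w(\gamma)>0$ and $0<i<L$. Identify $(\gamma,0)$ with $\gamma_0$ and $(\gamma,L)$
with $\gamma_L$. Let $\varphi$ be the identity on $\Omega$, and put
$\varphi(\gamma,i)=\gamma_i$. With $\theta=1/(4L)$, define
\[
\widehat Q\big((\gamma,i),(\gamma,i+1)\big)=\theta w(\gamma)\quad(0\leq i<L),
\qquad
\widehat Q(x,y)=Q(x,y)-\theta F(x,y)\quad(x,y\in\Omega),
\]
and let all other entries be zero. Then $\widehat Q(x,y)\geq Q(x,y)/2$ on
$\Omega^2$, and $\varphi$ pushes $\widehat Q$ forward to $Q$.

The paths starting at $x$ have total weight $\pi(x)$, and so do the paths ending
at $x$. It follows that $\sum_yF(x,y)=\sum_yF(y,x)$, and that the two marginals of
$\widehat Q$ coincide. Call this marginal $\widehat\pi$. The chain
$\widehat P(a,b)=\widehat Q(a,b)/\widehat\pi(a)$ is irreducible, has stationary
measure $\widehat\pi$, and satisfies \eqref{eq:lift}.

For $x\in\Omega$ we have $\pi(x)/2\leq\widehat\pi(x)\leq\pi(x)$. From $x$, the
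lift therefore leaves $\Omega$ with probability between $\theta$ and $2\theta$.
Given that it does so, it returns to $\Omega$ after exactly $L$ steps, at a point
with law $\pi$.

From any starting state, the lift reaches $\Omega$ in fewer than $L$ steps. For
$L\leq s<2L$, consider the event that its first subsequent departure from $\Omega$
is the step from time $s$ to time $s+1$. These events are disjoint, and each has
probability at least $\theta(1-2\theta)^{2L}\geq\theta/4$. Hence the law at time
$3L$ dominates
\[
\frac\theta4\sum_{s=L}^{2L-1}\pi\widehat P^{\,2L-s},
\]
where $\pi$ is viewed as a measure on $\Omega\subseteq\widehat\Omega$. This
measure has mass $1/16$ and does not depend on the starting state. So
$\widehat P^{\,3L}$ contracts total variation distances by a factor $15/16$. Since
$(15/16)^{22}<1/4$, the mixing time is at most $66L$. \qed

\section{Proof of Theorem \ref{thm:mlsi}}

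The chain below is an alternating variant of the Reed--Muller random walks used in
the short code \cite{BGHMRS15}.

Let $n=2k$, and let $\Omega$ be the space of alternating $k$-linear forms on
$\F_2^n$, with the uniform measure. One step of the chain picks a uniformly random
linear hyperplane $H$, and replaces the current form by a uniformly random form
with the same restriction to $H$. Thus $P$ is the average over $H$ of the
conditional expectations $\E_H$ given that restriction. In particular, $P$ is
reversible.

\smallskip
\noindent\textbf{Claim.} We have $\tmls\leq2$.

\smallskip
\noindent\emph{Proof.}
Fix a basis $b_1,\dots,b_n$. A uniform form is described by $\binom nk$
independent uniform bits, namely its values on the $k$-element subsets of the
basis. Let $H_i$ be the span of $\{b_j:j\neq i\}$. The restriction to $H_i$
records the bits whose subsets omit $b_i$, and each bit is recorded for exactly
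$n/2$ values of $i$. Shearer's inequality \cite{CGFS86} therefore gives, for
every positive $f$,
\[
\frac1n\sum_{i=1}^n\Ent(\E_{H_i}f)\leq\frac12\Ent(f).
\]
Averaging over a uniformly random basis, we see that the mean of $\Ent(\E_Hf)$
over all hyperplanes is at most $\frac12\Ent(f)$. By Jensen's inequality,
\[
\E\big[(f-\E_Hf)\log f\big]\geq\Ent(f)-\Ent(\E_Hf).
\]
Averaging over $H$ yields $\Dir(f,\log f)\geq\frac12\Ent(f)$. This also shows that
$P$ is irreducible. \hfill$\Box$

\smallskip
\noindent\textbf{Claim.} Every ball of radius $k-3$ in the graph $(\Omega,\Ed)$
has measure at most $1/2$.

\smallskip
\noindent\emph{Proof.}
If two forms are at distance at most $k-3$, their difference vanishes on an
intersection of at most $k-3$ hyperplanes, and hence on a subspace of dimension
$k+3$. There are at most $2^{2k(k+3)}$ such subspaces. A uniform form vanishes on
a given one with probability $2^{-\binom{k+3}3}$. For $k\geq10$ we have
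$\binom{k+3}3\geq2k(k+3)+1$, so a union bound proves the claim. \hfill$\Box$

\smallskip
By the second claim, the average distance between two independent uniform points
is at least $(k-2)/2$. Every routing thus satisfies
$\sum_e\load(e)\geq(k-2)/2$, and \eqref{eq:cap} gives $\rho\geq k-2$.

By \eqref{eq:lift}, each step of a lift projects to an edge or a loop of $P$.
Up to time $k-3$, the projection of the lift therefore stays in a set of measure
at most $1/2$, so the lift has not mixed. Finally, $\log\log|\Omega|\leq2k$. \qed

\section{Further remarks}

\subsection{The matching upper bound for the modified inequality}\label{sec:upper}
For completeness, here is Sinclair's argument in the form that matches Theorem
\ref{thm:mlsi}. Let $H_s=e^{s(P-\mathrm{Id})}$ and
$s=\tmls\log(8\log(1/\pi_*))$. Entropy decay \cite{BT06} and Pinsker's inequality
show that every row of $H_s$ is within $1/4$ of $\pi$ in total variation. By
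reversibility and the Cauchy--Schwarz inequality,
\[
\frac{H_{2s}(a,b)}{\pi(b)}=\sum_z\frac{H_s(a,z)H_s(b,z)}{\pi(z)}
\geq\Big(\sum_z\min\{H_s(a,z),H_s(b,z)\}\Big)^2\geq\frac14 .
\]
For any pseudometric $\delta$, the stationary chain travels an expected distance
$4s\sum_eQ(e)\delta(x,y)$ in time $2s$. Hence \eqref{eq:dual} gives
\[
\rho\leq16\,\tmls\log\big(8\log(1/\pi_*)\big).
\]

\subsection{There is no converse}
For the simple random walk on a cycle of length $n$, the congestion $\rho$ is of
order $n$, while $\tls$ is of order $n^2$. So Theorem \ref{thm:main} cannot be
reversed.

\subsection{Limitations of the method}
Theorem \ref{thm:metric} is specific to the first power of the distance. If $d$ is
replaced by $d^p$ on both sides of \eqref{eq:metric} for some $p>1$, the
inequality fails on the hypercube, whatever the numerical constant. Inequalities
of that kind need an assumption on the target, as in \cite{IVV20,CE24}, and our
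proof does not provide them. In particular, we do not settle whether a scalar
logarithmic Sobolev inequality implies subgaussian concentration for matrix-valued
functions, which would strengthen the subexponential bound of Huang and Tropp
\cite{HT21}.

\end{document}
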